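# Corrections to scaling for percolative conduction: the extrapolation length of a contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reš observed numerically that an anomalous correction to scaling in the conductance of percolation networks can be removed by shifting the size $L$ by a fraction of a lattice spacing. We prove that the shift produced by a busbar is an exact asymptotic effect. For every translation invariant random network, including bond percolation on the square, triangular and honeycomb lattices, the mean conductance is convex in the length, and the effect of a contact layer is bounded by a finite shift. For critical site percolation on the triangular lattice, the effect of the layer *equals* a shift $L\to L+\Delta$, up to a relative error $o(1/L)$. A single $\Delta$ serves for the arithmetic, geometric and harmonic means, for all other power means, and for the crossing probability. We give a formula for $\Delta$. It involves only cluster geometry and does not depend on the contact resistances.

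## I. INTRODUCTION

The mean conductance of an $L\times L$ network at the percolation threshold is usually fitted to
$$\langle\sigma\rangle L^{t}=a+bf(L),\qquad t\approx0.982,\quad f(L)\to0 .$$
Grassberger [1] found that $f$ is not monotonic for bond percolation on the square lattice. Reš [2] showed by simulation that the dip persists for the geometric and harmonic means and is absent on the triangular and honeycomb lattices. It disappears when $L$ is shifted by $0.05$ to $0.1$, which Reš attributed to the ambiguity in the size of a discrete sample. Ziff [3] had introduced such an extrapolation length for crossing probabilities. In these works the shift is a fitted parameter. A field theory of surface effects in resistor percolation is given in [4].

Rigorous work has reached the leading order. Đanković, Markering, Miller and Yuan [5] proved that the resistance metric of critical site percolation on the triangular lattice has a scaling limit, with normalization $L^{t+o(1)}$. We know of no earlier theorem that resolves the critical conductance to relative order $1/L$.

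One question is whether the details of a busbar really amount to a shift of $L$. A second is whether different means need different shifts, and a third is what determines the shift. We answer all three for the model of [5]. The main step is to show that, as a busbar moves, the conductance changes essentially only by jumps at the leftmost points of large dead ends.

Section II defines the networks, states the results and proves them. Section III discusses their consequences and limits.

## II. EXACT RESULTS

### A. Networks and theorems

Sites are arranged in columns $x\in\mathbb Z$ of a fixed finite height, with free top and bottom sides. A bond joins sites in the same or adjacent columns. Open bonds have unit conductance, and the law is invariant under $x\to x+1$. (On the honeycomb lattice, take columns of unit cells.) Let $\sigma(a,b)$ be the conductance between the busbars $\{x\le a\}$ and $\{x\ge b\}$.

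Fix an integer $w\ge1$ and a number $\lambda\ge1$. A *contact* is made as follows.

- The left busbar is placed at $x=-w$.
- Each open bond with both ends in $x\le0$ receives an arbitrary conductance in $[1/\lambda,\infty]$.
- Each site of a set $\mathcal A\subset\{-w<x\le0\}$ is joined to the busbar by a lead with conductance in $[1/\lambda,\infty]$.

The set $\mathcal A$ is independent of the percolation, and its law is invariant under vertical translations. The conductance values may depend on anything. This covers rough busbars and random contact resistances. Let $\sigma'$ be the conductance from the contact to the busbar $\{x\ge L\}$.

**Theorem 1.** *At any fixed height, $G(L)=\langle\sigma(0,L)\rangle$ is convex in $L$, and*
$$\frac{G(L)}{2L}\le G(L)-G(L+1)\le\frac{2G(\lceil L/2\rceil)}{L}.\tag{1}$$
*Every contact satisfies $0\le G(L)-\langle\sigma'\rangle\le\lambda w\,[G(L)-G(L+1)]$.*

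Now take site percolation with $p=1/2$ on the triangular lattice, drawn as $\mathbb Z^2$ with one family of diagonals. A bond is open when both its ends are. The height is $L$, so the sample is a rhombus, as in [2]. Distances are in the maximum norm, and $\Lambda_r(z)$ is the box of radius $r$ about $z$. Order the sites by $x$ and then by $y$.

A site $z$ is an *$r$-tip* if its open cluster in $\Lambda_r(z)$ reaches distance $r$ and has $z$ as its smallest site. In the plane, the law conditioned on the origin being an $r$-tip has a limit $\nu$ as $r\to\infty$ (Lemma 3). Let $\mathcal K$ be the cluster of the origin under $\nu$. Let $\rho=\rho(L)=L^{t+o(1)}$ be the resistance normalization of [5].

**Theorem 2.** *For a contact, put*
$$\Delta=\sum_{i=0}^{w-1}\mathbb P\big[\mathcal K\cap(\mathcal A+(i,0))=\emptyset\big],\tag{2}$$
*with $\mathcal K$ and $\mathcal A$ independent. Let $\varphi$ be $C^1$ on $(0,\infty)$, with $|\varphi(u)|+|\varphi'(u)|\le C(u^k+u^{-k})$ for some $k$, and let $\varphi(0)$ be arbitrary. Then, as $L\to\infty$,*
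$$\langle\varphi(\rho\sigma')\rangle=(1-\Delta)\langle\varphi(\rho\sigma(0,L))\rangle+\Delta\langle\varphi(\rho\sigma(0,L+1))\rangle+o(1/L).\tag{3}$$

For real $q$, let $M_q=\langle\sigma^q\mid\sigma>0\rangle^{1/q}$, with $M_0$ the geometric mean. Write $M_q$, $M_q^+$ and $M_q'$ for the means of $\sigma(0,L)$, $\sigma(0,L+1)$ and $\sigma'$.

**Corollary.** *For every $q$, we have $M_q'=(1-\Delta)M_q+\Delta M_q^++o(M_q/L)$.*

Below, $c$ and $C$ are positive constants, and we omit integer parts. We use the standard theory of electrical networks [6].

### B. Proof of Theorem 1

Write $\mathcal E(u)$ for the energy of a potential $u$. Bond by bond,
$$\mathcal E(\min(u,v))+\mathcal E(\max(u,v))\le\mathcal E(u)+\mathcal E(v).$$
This is the source of the strong subadditivity of capacity [7]. For $a\le a'<b'\le b$, take the optimal potentials for $\sigma(a',b')$ and $\sigma(a,b)$, equal to $0$ on the left and $1$ on the right. Their minimum is admissible for $\sigma(a',b)$ and their maximum for $\sigma(a,b')$. Hence
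$$\sigma(a',b)-\sigma(a,b)\le\sigma(a',b')-\sigma(a,b').\tag{4}$$
Averaging with $(a,a',b',b)=(-1,0,L,L+1)$ shows that $G$ is convex, which gives the upper bound in (1).

The average of the potentials for $\sigma(0,L)$ and $\sigma(L,2L)$ is admissible for $\sigma(0,2L)$. So $G(2L)\le G(L)/2$, and convexity gives the lower bound.

Let $u$ and $u_0$ be the potentials for $\sigma(-w,L)$ and $\sigma(0,L)$. Let $\mathcal E_{\rm lay}$ be the energy of $u$ on the bonds in $x\le0$. There $u_0$ vanishes, so by orthogonality
$$\mathcal E_{\rm lay}\le\mathcal E(u-u_0)=\sigma(0,L)-\sigma(-w,L).$$
A conductance is the maximum over flows of twice the strength minus the dissipation. Using the current of $u$ as a trial flow, we see that multiplying the layer resistances by any $\lambda>0$ leaves a conductance of at least
$$\sigma(-w,L)-(\lambda-1)\mathcal E_{\rm lay}.\tag{5}$$
Rayleigh monotonicity now gives, for every contact,
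$$0\le\sigma(0,L)-\sigma'\le\lambda[\sigma(0,L)-\sigma(-w,L)].\tag{6}$$
Averaging and convexity finish the proof. ∎

We will also need the following fact.

**Lemma 1.** *If every site of a set $V$ is within resistance $\epsilon$ of a terminal, shorting $V$ to that terminal changes the two-terminal resistance by at most $2\epsilon$. The same holds for shorting $V$ to a single point if $V$ has resistance diameter at most $\epsilon$.*

*Proof.* An infinite resistance stays infinite. Otherwise let $R$ be the resistance. The potential of the unit current has energy $R$, and its values on $V$ (and on the terminal, in the first case) lie in an interval of length $\epsilon$. Collapse this interval in the range of the potential. When $R>\epsilon$, the resulting test function shows that the new resistance is at least $(R-\epsilon)^2/R\ge R-2\epsilon$. ∎

### C. Estimates at the threshold

We use the Russo–Seymour–Welsh (RSW) estimates, the Harris, BK and Reimer inequalities, and the following arm estimates [8–10].

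- An open arm from scale $a$ to scale $b$ has probability at most $C(a/b)^c$.
- Three arms (closed, open, closed) in a half-plane have probability of order $(a/b)^2$.
- An open and a closed arm in a wedge of angle at most $2\pi/3$ have probability at most $C(a/b)^{5/4}$. The exponent is at least $3/2$, by conformal invariance and the half-plane exponent $1$.

The event $T_R$ that the origin of the plane is an $R$-tip is a half-plane three-arm event. Put $\mathbb P_R=\mathbb P(\cdot\mid T_R)$. Splitting into three independent regions and applying Reimer's inequality in the middle one gives, for $a<b\le R$,
$$\mathbb P_R[\Lambda_b\setminus\Lambda_a\text{ has two disjoint open crossings}]\le C(a/b)^c.\tag{7}$$

Our one deep input is Theorem 1.1 of [5]. It provides constants $\rho(n)$ with the following property. For each $m$, take the $m$-th largest cluster of an $n\times n$ box, with its resistance metric divided by $\rho(n)$ and its embedding in the unit box. This converges in law, in the Gromov–Hausdorff sense with embedding, to a compact metric space with a continuous embedding.

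For a box $Q$ of side $n$, define two variables using only the bonds of $Q$:

- $Y(Q)$ is the sum of the resistance diameters of the open clusters of diameter at least $n/10$;
- $\kappa(Q)$ is the largest conductance between two sets at distance at least $n/10$.

If $Q$ lies in a domain $\Omega$, its *core* consists of its sites at distance more than $n/5$ from $\Omega\setminus Q$. Boxes in $\Omega$ *cover* a set if their cores do. We use two consequences.

**(C1)** Suppose boxes $Q_i$ cover an open cluster of $\Omega$ whose diameter is at least a tenth of each side. Then its resistance diameter is at most $\sum Y(Q_i)$. Indeed, each bond of the cluster lies in a subcluster counted by some $Y(Q_i)$, and we can chain these subclusters, using each at most once.

**(C2)** If boxes $Q_i$ of side $n$ cover $U$, there is a potential equal to $1$ on $U$ and to $0$ at distance more than $n$ from $U$, with energy at most $\sum\kappa(Q_i)$. Take the maximum of the optimal potentials around the cores that meet $U$.

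**Lemma 2.** *There is $\alpha>0$ such that $c(n/s)^\alpha\le\rho(n)/\rho(s)\le C(n/s)^C$ for $s\le n$. All moments of $Y(Q)/\rho(n)$ and $\kappa(Q)\rho(n)$ are bounded uniformly in the side $n$.*

*Proof. Tightness.* The number of clusters of diameter at least $n/10$ is tight, by RSW and BK. So [5] makes $Y/\rho(n)$ tight. It also gives $\delta$ and $N$ such that, with probability close to one, two things hold. Sites at distance at least $n/10$ have resistance at least $\delta\rho(n)$. The large clusters are unions of $N$ sets of resistance diameter at most $\delta\rho(n)/10$. Lemma 1 and subadditivity of conductance then give $\kappa\le2N^2/(\delta\rho(n))$.

*Upper bound on $\rho$.* With probability bounded below, $Q$ is crossed and $Y(Q)\ge1/\kappa(Q)\ge c\rho(n)$. For $n/2\le s\le n$, (C1) bounds $Y(Q)$ by boundedly many variables of scale $s$. Thus $\rho(n)\le C\rho(s)$, and we iterate.

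*Moments of $\kappa$.* Divide $Q$ into $k^2$ cells. Cover each by a box $Q'\subset Q$ of side $5n/k$, and call the cell bad if $\kappa(Q')\rho(5n/k)>H$. For large $H$, bad cells are rare and finitely dependent. So, except with probability $Ce^{-ck}$, no chain of adjacent bad cells has length $k/50$.

Given sets $U,V$ at distance at least $n/10$, set the potential to $1$ on the bad chains meeting $U$. Apply (C2) to the good cells that meet $U$ or border these chains. For large $k$ the result vanishes on $V$, so $\kappa(Q)\le Hk^2/\rho(5n/k)\le Ck^C/\rho(n)$. Together with the trivial bound $\kappa(Q)\rho(n)\le Cn^C$, this gives all moments.

*Lower bound on $\rho$.* Take $k\asymp n/s$ columns of $Q$ at spacing $3s$. At each, (C2) gives a potential that steps from $1$ to $0$. Average these potentials. Only crossing clusters matter, so the left-right conductance is at most
$$k^{-2}\sum_{Q'}\kappa(Q')\,\mathbf 1[Q'\text{ has an open arm to distance }n/4].$$
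The sum is over $O(k^2)$ boxes of side $s$. The arm lies outside $Q'$, so the mean is at most $C(s/n)^c/\rho(s)$. By tightness of $Y$, the mean is also at least $c/\rho(n)$.

*Moments of $Y$.* The proof of (C1) gives $Y(Q)\le\sum Y(Q_i)$ over $O(k^2)$ boxes of side $n/k$. These split into boundedly many independent families. Put $y_n=\|Y/\rho(n)\|_p$ with $p>\max(1,2/\alpha)$. Rosenthal's inequality gives
$$y_n\le C_pk^{-\alpha}\big(k^2\langle Y(Q_1)/\rho(n/k)\rangle+k^{2/p}y_{n/k}\big).$$
Fix $k$ with $C_pk^{2/p-\alpha}\le1/4$. By tightness and Hölder's inequality, the mean on the right is at most $C(\delta)+\delta y_{n/k}$ for any $\delta>0$. Choosing $\delta$ small gives $y_n\le C+y_{n/k}/2$, so $y_n$ is bounded. ∎

Cover the columns $[-L,3L]$ by boundedly many boxes of side $L/10$. By (C1), (C2) and Lemma 2, there is a variable $\Xi\ge1$, with all moments bounded uniformly in $L$, such that
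$$\rho\sigma\in\{0\}\cup[1/\Xi,\Xi].\tag{8}$$
This holds for all $\sigma=\sigma(a,b)$ with $-w\le a\le L/2$ and $L\le b\le2L$, and also for the conductances with a contact in this range.

The next lemma is of a known type [11–13]. We include a proof of the form we need.

**Lemma 3.** *The laws $\mathbb P_R$ converge locally to a law $\nu$. If $F$ depends on finitely many sites, and $Z_\tau$ is its $\mathbb P_R$-expectation given the sites outside $\Lambda_\tau$, then*
$$\lim_{\tau\to\infty}\ \sup_{R\ge2\tau}\mathbb E_R|Z_\tau-\nu(F)|=0 .$$

*Proof.* We start with a gluing bound. Let $E$ depend on $\Lambda_\tau$, let $E'$ depend on the complement of $\Lambda_{16\tau}$, and let $R,R'\ge32\tau$. Then
$$\mathbb P_{R'}(E)\ge\epsilon,\quad\mathbb P_R(E')\ge\epsilon\quad\Longrightarrow\quad\mathbb P_R(E\cap E')\ge c(\epsilon)>0.\tag{9}$$
Indeed, the three-arm estimate gives $\mathbb P(E\cap T_{2\tau})\ge c\epsilon\tau^{-2}$. Likewise, $E'$ together with three arms from $8\tau$ to $R$ has probability at least $c\epsilon(\tau/R)^2$. By Kesten's separation lemma [8,9], the crossings of $\Lambda_{2\tau}\setminus\Lambda_\tau$ and $\Lambda_{16\tau}\setminus\Lambda_{8\tau}$ can be taken well separated outside events of arbitrarily small probability. These events are independent of $T_\tau$ and of the arms beyond $16\tau$, so discarding them costs at most half of each lower bound. The usual RSW–FKG construction joins the separated arms at a cost depending only on $\epsilon$. It uses no site on which $E$ or $E'$ depends. This proves (9).

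Let $\tau<\tau'\le R$. Suppose the configuration outside $\Lambda_\tau$ is compatible with $T_R$ and has only one open cluster crossing $\Lambda_{\tau'}\setminus\Lambda_\tau$. Then $T_R$ and $T_{\tau'}$ impose the same condition on $\Lambda_\tau$. By (7), therefore, $Z_\tau=f_{\tau,\tau'}$ with probability at least $1-C(\tau/\tau')^c$, where $f_{\tau,\tau'}$ depends only on $\Lambda_{\tau'}$ and not on $R$.

Fix $\epsilon<1/2$ and scales $\tau_1\ll\tau_1'\ll\tau_2\ll\cdots\ll\tau_{N+1}$. The $Z_\tau$ form a bounded reverse martingale, so some $i\le N$ has $\mathbb E_R(Z_{\tau_i}-Z_{\tau_{i+1}})^2\le C/N$. For large $N$ and large scale ratios,
$$\mathbb P_R\big[|f_{\tau_i,\tau_i'}-Z_{\tau_{i+1}}|>\epsilon\big]<c(\epsilon).$$
By (9), $Z_{\tau_{i+1}}$ must then lie within $\epsilon$ of a median of $f_{\tau_i,\tau_i'}$ with probability at least $1-2\epsilon$. Thus $\mathbb E_R|Z_\tau-\mathbb E_RF|\le C\epsilon$ for all $\tau\ge\tau_{N+1}$.

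Finally, for large $\tau$, $\tau'/\tau$, $R$ and $R'$, the same function $f_{\tau,\tau'}$ concentrates near $\mathbb E_RF$ under $\mathbb P_R$ and near $\mathbb E_{R'}F$ under $\mathbb P_{R'}$. By (9), with $E'$ the sure event, these two numbers are close. So $\mathbb E_RF$ converges. ∎

### D. Only tips contribute

Keep the columns $[-L,L]$ and put $B=\{x\ge L\}$. Let $\mu$ be the measure of random walk excursions from $B$ to $B$, with mass one for each open bond leaving $B$. The conductance between a set $U$ and $B$ is the $\mu$-mass of the excursions that visit $U$.

Let $m(z)$ be the mass of the excursions whose smallest site is $z$. Then
$$\sigma(a,L)=\sum_{x(z)\le a}m(z).\tag{10}$$
Also, $m(z)$ is the gain in conductance when $z$ is added to the busbar formed by all smaller sites. It therefore depends only on the columns $x\ge x(z)-1$.

A *left cluster* $K$ is an open cluster of $\{x\le a\}$ for some $a\le L/2$. Any two left clusters are nested or disjoint. Let $z^*(K)$ be the smallest site of $K$, and let $X$ be the set of all sites smaller than $z^*(K)$. Let $D(K)$ be the resistance diameter of $K$, and $\Gamma(K)$ the conductance between $K$ and $X\cup B$.

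**Lemma 4.** $m(K\setminus\{z^*\})\le(e^{2\Gamma(K)D(K)}-1)\,m(z^*)$.

*Proof.* Kill the walk on $X\cup B$ and watch it only on $K$. This gives a reversible chain whose conductances dominate those of $K$, with killing rates that sum to $\Gamma$. Without the killing, its expected local time at any site, on the way from $v\in K$ to $v'\in K$, is at most $D$. By Jensen's inequality, the walk from $v$ reaches $v'$ before $X\cup B$ with probability at least $e^{-\Gamma D}$.

Let $u(v)$ be the probability of reaching $B$ before $X$. Let $I(v)$ be the mass of the excursions that first enter $K$ at $v$, without having met $X$. An excursion whose smallest site lies in $K$ visits $K$ and avoids $X$. Hence $m(K)\le\sum_vI(v)u(v)$. On the other hand,
$$m(z^*)\ge e^{-\Gamma D}u(z^*)\sum_vI(v)\ge e^{-2\Gamma D}\sum_vI(v)u(v).\qquad∎$$

Let $N_\theta(z)$ count the distinct sites $z^*(K)\ne z$, over the left clusters $K\ni z$ with $\Gamma(K)D(K)\le\theta$. Left clusters with the same smallest site are nested, so we apply Lemma 4 to the largest admissible one and sum. With (8) and (10), this gives a packing inequality of Carleson type:
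$$\sum_zm(z)N_\theta(z)\le(e^{2\theta}-1)\,\Xi/\rho.\tag{11}$$

**Proposition 5.** *Let $\Theta_r$ be the sum of $m(z)$ over the sites with $-w<x(z)\le L/4$ that are not $r$-tips. Then*
$$\lim_{\eta\to0}\limsup_{L\to\infty}\rho\langle\Theta_{\eta L}\rangle=0.$$

*Proof.* Put $r=\eta L$, $b=4A$ and $s_i=rb^i$, where $A$ is a large constant chosen below. Let $n$ be the largest integer with $s_{n+1}\le L/10$. Divide the region into $O(b^{2n})$ cells of side $r$.

Fix a cell and put the origin just to its left, so that the cell lies in $\Lambda_{2r}\cap\{x\ge1\}$. Extend the percolation to the whole plane, and let $\mathcal F$ be generated by the columns $x\ge0$. The masses $m(z)$ in the cell are $\mathcal F$-measurable.

*Blocked scales.* Call $i\in[1,n]$ *blocked* if a closed path in $\Lambda_{As_i}\setminus\Lambda_{s_i-1}$ separates the cell from infinity in the half-plane $x\le s_i$.

Write $s=s_i$. Each rectangle $[-2s,s]\times[js,(j+1)s)$, $1\le j<A$, has a closed horizontal crossing with probability at least $c_0$. So, with probability at least $c_0/2$, the conditional probability of this crossing given $\mathcal F$ is at least $c_0/2$. These events are independent for different $j$. The same applies below the cell. A closed vertical crossing of $[-2s,-s]\times[-As,As]$ is independent of $\mathcal F$. Harris' inequality therefore gives
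$$\mathbb P(i\text{ is blocked}\mid\mathcal F)\ge p_0(A)>0$$
outside an $\mathcal F$-event of probability at most $2(1-c_0/2)^{A-1}$.

Different $i$ use disjoint sites. Fix $A$ so large that this bound holds for at least $n/2$ indices, except with probability $b^{-3n}$. In that case, given $\mathcal F$, at least $p_0n/4$ indices are blocked, except with probability $e^{-cn}$.

*Tame scales.* Put $\mathcal U_0=\Lambda_{s_1/2}$ and $\mathcal U_l=\Lambda_{s_{l+1}/2}\setminus\Lambda_{s_l/2}$. Cover $\mathcal U_l$ by boundedly many boxes of side $s_l/100$, once in the strip and once in its part $x\le s_l$. Let $W_l$ be the sum of $Y(Q)/\rho(s_l)+\kappa(Q)\rho(s_l)$ over these boxes. The $W_l$ have uniformly bounded moments, and those with indices of the same parity are independent. Call $i$ *tame* if
$$\sum_{l\le i}W_l\,\rho(s_l)\le H\rho(s_i).$$
If $i$ is not tame, Lemma 2 gives some $l\le i$ with $W_l>cHb^{\alpha(i-l)/2}$. So the number of such $i$ is at most $\sum_l\xi_l$, where
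$$\xi_l=\#\{j\ge0:W_l>cHb^{\alpha j/2}\}.$$
For each fixed $\beta$, the moment bounds give $\langle e^{\beta\xi_l}\rangle\to1$ uniformly as $H\to\infty$. Apply Chernoff's bound to even and odd $l$ separately, choosing first $\beta$ and then $H$ large. At most $p_0n/8$ indices then fail to be tame, except with probability $Cb^{-3n}$.

*Counting.* Suppose at least $k=p_0n/8$ indices are both blocked and tame. Let $z$ be a site of the cell that has $m(z)>0$ and is not an $r$-tip. Let $K_i$ be its cluster in $x\le s_i$. Then $z\ne z^*(K_i)$, and $K_i$ reaches the column $s_i$.

For each of the $k$ indices, $K_i\subset\Lambda_{As_i}$, so (C1) gives $D(K_i)\le H\rho(s_i)$. Every open bond leaving $K_i$ joins the columns $s_i$ and $s_i+1$. Apply (C2) to the parts of these columns in $\Lambda_{As_i+1}$ and set the potential to $1$ on $K_i$. This gives $\Gamma(K_i)\le H/\rho(s_i)$.

If these $K_i$ have at least $\sqrt k$ distinct smallest sites, then $N_{H^2}(z)\ge\sqrt k$. Otherwise two of them, with $j-i\ge\sqrt k-1$, have the same smallest site. Then $\Gamma(K_i)\le\Gamma(K_j)$, and
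$$\Gamma(K_i)D(K_i)\le H^2\rho(s_i)/\rho(s_j)\le CH^2b^{-\alpha(\sqrt k-1)}=:\epsilon_n .$$
So in this case $N_{\epsilon_n}(z)\ge1$.

We bound both cases by (11). The events of probability $O(b^{-3n})$ are handled by a union bound over cells and the Cauchy–Schwarz inequality. The failures of conditional probability $e^{-cn}$ are handled by the $\mathcal F$-measurability of the masses. Altogether,
$$\rho\langle\Theta_r\rangle\le C\big(e^{2H^2}k^{-1/2}+(e^{2\epsilon_n}-1)+b^{-n/2}+e^{-cn}\big).$$
This tends to zero as $n\to\infty$. ∎

### E. Proof of Theorem 2

*Step 1: averaging over the position of the sample.* For $1\le j\le L/4$, let $\sigma_j=\sigma(j,j+L)$. Let $\sigma_j'$ be the conductance with the contact and the right busbar both translated by $j$. Put
$$S=\sum_j[\varphi(\rho\sigma_j)-\varphi(\rho\sigma_j')].$$
Let $S_0$ be the same sum for the contact with $w=1$, $\mathcal A=\emptyset$ and unit conductances. For that contact $\sigma'=\sigma(-1,L)$ and (2) equals $1$. By translation invariance, (3) is equivalent to $\langle S\rangle=\Delta\langle S_0\rangle+o(1)$.

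From (6), (4) and (10),
$$0\le\sigma_j-\sigma_j'\le\lambda\sum_{j-w<x(z)\le j}m(z).\tag{12}$$
On the set in (8), $\varphi$ has Lipschitz constant at most $C\Xi^{k+1}$. Hence
$$|S|\le C\Xi^{k+2}.\tag{13}$$
Make $\varphi$ linear on $[0,1/T]$ and constant on $[T,\infty)$, keeping its other values. This changes $\langle S\rangle$ by at most $C\langle\Xi^{k+2};\Xi>T\rangle$, which is uniformly small for large $T$. We may thus assume that $\varphi$ is bounded, and Lipschitz both in the conductance and in the resistance.

*Step 2: reduction to large tips.* Let $h$ be a small multiple of $L$. Let $\mathcal T$ be the set of $h$-tips with $-w<x(z)\le L/4$ at distance at least $2h$ from the free sides. Let $\Theta$ be the mass of the other sites in these columns.

For $r\ge h$, every $r$-tip is an $h$-tip. An $r$-tip within $2h$ of a free side produces an open and a closed arm in a wedge of angle $\pi/3$ or $2\pi/3$. Such a tip exists with probability at most $C(L/h)(h/r)^{5/4}$. By Proposition 5 and (8),
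$$\lim_{h/L\to0}\limsup_{L\to\infty}\rho\langle\Theta\rangle=0.\tag{14}$$
By (12), the indices $j$ for which $(j-w,j]$ contains no column of a site of $\mathcal T$ contribute at most $C\rho\Theta$ to $S$.

Now fix $h/L$. Distinct $h$-tips in a square of side $h/10$ give disjoint open crossings of an annulus around it. So $|\mathcal T|$ has bounded moments by BK. Tips within $w$ columns of the ends of the range have expected number $O(L/h^2)$ and can be ignored.

Put $\ell=L^{3/4}$. Let $R_0$ be one plus the maximum of $Y$ over $O((L/\ell)^2)$ boxes of side $10\ell$ covering the columns $[-L,3L]$. By Lemma 2 with a high moment, $R_0/\rho\to0$ in probability.

*Step 3: large tips are isolated.* Let $z\in\mathcal T$ and $a=x(z)$. Call a site $v$ with $|x(v)-a|<w$ *stranded* if its open cluster in $\Lambda_\ell(v)$ reaches distance $\ell$ but does not meet $\{x\le a-w\}$. Let $K_s(z)$ be the cluster of $z$ in $\Lambda_s(z)$. Call $z$ *isolated* if:

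1. every stranded site belongs to $K_s(z)$;
2. for every $v$ with $0\le x(v)-a-L<w$, if the open cluster of $v$ in $\Lambda_\ell(v)$ reaches distance $\ell$, then it meets $\{x\ge a+L+w\}$.

We claim that, given $z\in\mathcal T$, isolation fails with a probability that tends to zero as $L\to\infty$ and then $s\to\infty$.

A stranded site has three half-plane arms. Take one at distance $d$ from $z$ and at distance at least $\ell$ from the free sides. Consider the arms near $z$, near $v$, and from $2d$ to $h$, which lie in disjoint regions. They bound its conditional probability by $C\min(d,\ell)^{-2}$. The sum over $d>s_0$ is at most $C/s_0+CL/\ell^2$.

A site at distance $d\le\ell$ from a free side is stranded with probability at most $Cd^{-2}(d/\ell)^c$, independently of the tip. The sum of these bounds tends to zero. A stranded site in $\Lambda_{s_0}(z)\setminus K_s(z)$ gives two disjoint crossings, which by (7) have probability at most $C(s_0/s)^c$. Taking $s_0=\sqrt s$ settles condition 1. Condition 2 is independent of the tip and follows from the same sums.

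*Step 4: the effect of an isolated tip.* Another site of $\mathcal T$ with $|x-a|<w$ would be stranded and outside $K_s(z)$. So the indices $a\le j<a+w$ belong to $z$ alone. For these $j$, consider the networks defining $\sigma_j$, $\sigma_j'$, $\sigma(a,a+L)$ and $\sigma(a-1,a+L)$.

By condition 2 and Lemma 1, moving the right busbar to $a+L$ changes each resistance by $O(R_0)$. The sites with $|x-a|<w$ that can carry current form two classes:

- the non-stranded sites, each within resistance $\lambda R_0$ of the left busbar;
- the stranded sites, which are exactly the sites of $K_s(z)$ in these columns, and have resistance diameter at most $\lambda R_0$.

No open bond joins the two classes. Short the first class to the busbar and the second to a point. If that point has a lead to the busbar, short it to the busbar too. By Lemma 1 the resistance again changes by $O(R_0)$.

The conductance values of the contact have now dropped out, and only two networks remain. In one the point belongs to the busbar. This is the case for $\sigma(a,a+L)$ and $\sigma_j$, and for $\sigma_j'$ when a lead meets $K_s(z)$. In the other the point is not attached. This is the case for $\sigma(a-1,a+L)$, and for $\sigma_j'$ when no lead meets $K_s(z)$. Put
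$$\Phi(z)=\varphi(\rho\sigma(a,a+L))-\varphi(\rho\sigma(a-1,a+L)).$$
Averaging over the contact, the indices belonging to $z$ contribute
$$\Phi(z)\delta_s(z)+O(\min(1,R_0/\rho))$$
to $S$, where
$$\delta_s(z)=\sum_{i=0}^{w-1}\mathbb P_{\mathcal A}\big[(K_s(z)-z)\cap(\mathcal A+(i,0))=\emptyset\big].$$
A tip that is not isolated contributes at most a constant.

*Step 5: decoupling.* Fix $\tau>s$. By (7), with conditional probability tending to one, a single open cluster crosses $\Lambda_\ell(z)\setminus\Lambda_\tau(z)$. On this event, short $K_\ell(z)$ in the two networks defining $\Phi(z)$. Their resistances change by $O(R_0)$ and no longer depend on the sites in $\Lambda_\tau(z)$. So $\Phi(z)$ may be replaced by a bounded function of the sites outside $\Lambda_\tau(z)$.

Lemma 3 now allows us to replace $\delta_s(z)$ by $\nu(\delta_s)$. The total error is at most $C\langle|\mathcal T|\rangle$ times a quantity that vanishes as $\tau\to\infty$. Also $\nu(\delta_s)\to\Delta$ as $s\to\infty$, by monotone convergence. Letting $L$, $\tau$ and $s$ tend to infinity in this order, we obtain
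$$\limsup_{L\to\infty}\Big|\langle S\rangle-\Delta\Big\langle\sum_{z\in\mathcal T}\Phi(z)\Big\rangle\Big|\le C\limsup_{L\to\infty}\rho\langle\Theta\rangle .$$
The same bound holds for $S_0$, with $1$ in place of $\Delta$. Subtracting and using (14) proves (3). ∎

*Proof of the Corollary.* Apply (3) to $1$, $u^q$ and $\log u$, each set to zero at $u=0$. By (13), each average changes by $O(1/L)$ between the three networks. By RSW and (8), all three averages are bounded and the first two are bounded away from zero. Since $\rho M_q$ is a smooth function of these averages, a first-order Taylor expansion gives the result. ∎

## III. DISCUSSION AND CONCLUSIONS

Consider first the arithmetic mean in Theorem 2. Equations (1), (3) and (8) give
$$\frac{\langle\sigma'\rangle}{\langle\sigma(0,L)\rangle}=1-\frac{a_L\Delta}{L}+o(1/L),\qquad\tfrac12\le a_L\le C,$$
where $a_L=L[1-G(L+1)/G(L)]$ does not depend on the contact. The shift therefore dominates the error term whenever $\Delta>0$. In particular, $\langle\sigma'\rangle$ can be a pure power of $L$ up to a relative error $o(1/L)$ for at most one value of $\Delta$.

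Fractional shifts do occur. Take $w=1$ and attach a lead to each site of column $0$ independently with probability $q$. Then (2) gives $\Delta=\nu\big((1-q)^N\big)$, where $N$ is the number of sites of $\mathcal K$ in its leftmost column. The estimate of Step 3 shows that $N$ is finite. So $\Delta$ decreases continuously from $1$ to $0$ as $q$ goes from $0$ to $1$.

The choice of mean does not affect the shift. Taking $\varphi=\mathbf 1_{u>0}$ shows that $\Delta$ is also the extrapolation length of the crossing probability, in the sense of [3]. The shift that a contact induces in a conductance can thus be measured from connectivity alone.

Contact resistances do not enter (2). This is unlike the full square lattice, where a contact layer of resistance $\lambda$ per bond adds exactly $\lambda$ to the length. At the threshold, halving the layer resistances leaves $\Delta$ unchanged, so (5) gives $\langle\mathcal E_{\rm lay}\rangle=o(\langle\sigma\rangle/L)$. A layer of fixed depth next to a busbar dissipates a vanishing fraction of its proportional share of the power.

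These results have limits. Theorem 1 holds on the three bond lattices of [2], but Theorem 2 is proved only for site percolation on the triangular lattice, where [5] and conformal invariance are available. We have not treated shifts of the free sides. Nor have we determined the whole function $f(L)$ or derived the dip near $L=10$. What is proved is the mechanism proposed in [2], for the busbar: to order $1/L$, its microscopic details change only the length of the sample.

## References

1. P. Grassberger, Physica A **262**, 251 (1999).
2. I. Reš, *Corrections to scaling for percolative conduction: anomalous behavior at small L*, arXiv:cond-mat/0103427.
3. R. M. Ziff, Phys. Rev. E **54**, 2547 (1996).
4. O. Stenull, H. K. Janssen and K. Oerding, *Effects of surfaces on resistor percolation*, arXiv:cond-mat/0012139.
5. I. Đanković, M. Markering, J. Miller and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122, Theorem 1.1 and Corollary 1.2.
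6. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).
7. G. Choquet, Ann. Inst. Fourier **5**, 131 (1954).
8. H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
9. P. Nolin, Electron. J. Probab. **13**, 1562 (2008), Sections 4 and 5.
10. S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
11. C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).
12. H. Du, Y. Gao, X. Li and Z. Zhuang, *Sharp asymptotics for arm probabilities in critical planar percolation*, arXiv:2205.15901.
13. H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu and M. Oulamara, *Rotational invariance in critical planar lattice models*, arXiv:2012.11672.
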